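\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Orb}{\mathrm{Orb}_G}
\newcommand{\PG}{\mathcal P_G}
\newcommand{\PGc}{\mathcal P_G^{\mathrm c}}
\newcommand{\PGp}{\mathcal P_G^{\mathrm{pm}}}
\newcommand{\HG}{\mathcal H_G}
\newcommand{\prl}{\mathrm{Pr}^L}
\newcommand{\Catdual}{\mathrm{Cat}_{\mathrm{dual}}}
\newcommand{\bre}{\Gamma^G_{\mathrm{Br}}}
\newcommand{\brec}{\Gamma^G_{\mathrm{Br,c}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
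\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}

\title{Bredon sheaf cohomology for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group, Arnone, Mukherjee and Nikolaus characterize Bredon sheaf cohomology with values in a compactly assembled category by open descent and cofiltered compact codescent. We prove this characterization for proper actions of every locally compact group, with values in every presentable category whose filtered colimits are left exact. In particular, a stable target need not be dualizable. We deduce formulas for the algebraic $K$-theory of equivariant sheaves and the topological $K$-theory of crossed products. If non-proper actions are admitted, the characterization holds exactly for the compact groups.
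\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a locally compact Hausdorff space and $D$ a dualizable stable $\infty$-category. Efimov \cite{Efi} showed that $K(\Shv(X,D))$ is the compactly supported cohomology of $X$ with coefficients in $K(D)$. A theorem of Clausen \cite[Theorem 3.6.11]{KNP} explains this formula: sheaf cohomology is determined by descent, continuity and its value on a point. Lehner \cite{Leh} extended Clausen's theorem to stably compact spaces. Arnone, Mukherjee and Nikolaus introduced Bredon sheaf cohomology and proved an equivariant version.

\begin{thm*}[{\cite[Theorem 7.1]{AMN}}]
Let $G$ be a finite group and $C$ a compactly assembled $\infty$-category. Consider the $C$-valued presheaves on locally compact Hausdorff $G$-spaces which satisfy descent for invariant open covers and turn cofiltered limits of compact $G$-spaces into colimits. Restriction identifies them with the $C$-valued presheaves on the orbit category of $G$. The inverse is Bredon sheaf cohomology.
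\end{thm*}

Both hypotheses enter their proof. Finiteness makes orbits discrete, so that a map from a cofiltered limit to an orbit factors through some stage. Compact assembly allows equivalences to be tested on stalks over finite-dimensional spaces, and it gives homotopy invariance by an argument of Hoyois. The aim of this paper is to remove the first hypothesis and to replace the second by an exactness condition which holds in every presentable stable $\infty$-category.

\subsection*{Bredon Sheaf Cohomology}

Let $G$ be any locally compact Hausdorff group, and let $\PG$ be the category of locally compact Hausdorff spaces with a proper $G$-action. Such a space $X$ is \emph{cocompact} if $X/G$ is compact. When $G$ is compact, every action is proper and cocompact means compact.

The orbits that carry the coefficients are the $G/H$ with $H$ a \emph{large} compact subgroup (Definition \ref{def:large}). These are the proper orbits which are manifolds. Together with their spaces of $G$-maps they form an $\infty$-category $\Orb$. In a Lie group all compact subgroups are large, and in a totally disconnected group the large subgroups are the compact open ones. Given $E\colon\Orb^\op\to C$, we define $\bre(-,E)$ by sheafifying the homotopy left Kan extension of $E$ to $\PG$. For finite $G$ this is the definition of \cite{AMN}.

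\subsection*{Uniqueness}

Write $\Fun^{o,cc}(\PG^\op,C)$ for the functors which satisfy descent for invariant open covers and turn cofiltered limits of cocompact spaces into colimits.

\begin{introthm}[Theorems \ref{thm:htpy} and \ref{thm:main}]\label{A}
Let $G$ be a locally compact Hausdorff group and $C$ a presentable $\infty$-category in which filtered colimits are left exact. Every functor in $\Fun^{o,cc}(\PG^\op,C)$ is $G$-homotopy invariant, and restriction is an equivalence
\[
\Fun^{o,cc}(\PG^\op,C)\xrightarrow{\ \simeq\ }\Fun(\Orb^\op,C)
\]
with inverse $E\mapsto\bre(-,E)$.
\end{introthm}

No countability or dimension assumption is made on the group or on the spaces. The condition on $C$ holds for compactly assembled categories, for all presentable stable categories and for all $\infty$-topoi. This generality in $C$ appears to be new already for the trivial group.

The proof has three ingredients, and none of them uses stalks.
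\begin{enumerate}
\item \emph{Homotopy invariance.} We map a span of profinite sets to $[0,1]$, chosen as a limit of finite spans with contractible homotopy pushouts. This is modelled on the use of profinite covers of the interval by Clausen and Scholze \cite{CS}. That continuity implies the homotopy axiom for classical cohomology theories goes back to Keesee \cite{Kee}.
\item \emph{Existence.} A map from a cofiltered limit to an orbit need not factor through any stage. Using the Riemannian centre of mass \cite{Kar}, we show that it does so up to coherent homotopy.
\item \emph{Uniqueness.} We build all cocompact spaces from orbits by gluing, homotopy equivalence and cofiltered limits. This follows the method of Eilenberg and Steenrod \cite[Chapter X]{ES}, which also underlies equivariant shape theory \cite{AM}.
\end{enumerate}

\subsection*{Compact Supports and Applications}

Theorem \ref{A} has a counterpart for the compactly supported theory $\brec$ (Theorem \ref{thm:csupp}). We apply it to the category of equivariant sheaves $\Shv_G(X,D)=\lim_{[n]\in\Delta}\Shv(G^n\times X,D)$ and to crossed products.

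\begin{introthm}[Theorems \ref{thm:Kalg} and \ref{thm:Ktop}]\label{B}
Let $G$ be a locally compact Hausdorff group and $X\in\PG$.
\begin{enumerate}[(i)]
\item Let $D$ be a dualizable category such that $\Shv_G(Z,D)$ is dualizable for all $Z\in\Orb$. Then $\Shv_G(X,D)$ is dualizable, and
\[
K(\Shv_G(X,D))\simeq\brec\bigl(X,\,Z\mapsto K(\Shv_G(Z,D))\bigr).
\]
If $G$ is a Lie group, for instance a discrete group, every dualizable $D$ satisfies the hypothesis, and the coefficient at $G/H$ is $K(\Fun(BH,D))$.
\item There is an equivalence $K^{\mathrm{top}}(G\ltimes C_0(X))\simeq\brec(X,K_G^{\mathrm{top}})$, where $K_G^{\mathrm{top}}(G/H)\simeq K^{\mathrm{top}}(C^*H)$.
\end{enumerate}
\end{introthm}

The hypothesis in (i) says only that the coefficients on the right are defined. For finite $G$ the two formulas are \cite[Theorem 9.5 and Corollary 9.13]{AMN}. For compact $G$, part (ii) is a spectrum-level form of Segal's spectral sequence \cite[\S5]{Seg}. Related work of Proietti and Yamashita on \'etale groupoid $C^*$-algebras is announced in \cite{AMN}; we have not seen it.

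\subsection*{Necessity of the Hypotheses}

One would like Theorem \ref{A} to hold for all actions. Both its uniqueness part and its existence part then fail, for every non-compact group.

\begin{introthm}[Propositions \ref{prop:nonunique} and \ref{prop:nonexist}]\label{C}
Let $G$ be locally compact Hausdorff and not compact. On the category of all locally compact Hausdorff $G$-spaces:
\begin{enumerate}[(i)]
\item some non-zero $\Sp$-valued functor satisfies open descent and vanishes on all compact $G$-spaces, all proper $G$-spaces and all homogeneous spaces;
\item Bredon sheaf cohomology with constant coefficients $\Z$ fails to turn some cofiltered limit of compact $G$-spaces into a colimit.
\end{enumerate}
\end{introthm}

Thus the two axioms of \cite{AMN} lead to a classification by orbits if and only if $G$ is compact. The exactness condition on $C$ cannot be omitted either (Example \ref{ex:target}).

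\section{Preliminaries}

Throughout, $G$ is a locally compact Hausdorff group and $C$ is a presentable $\infty$-category with left exact filtered colimits. We say category for $\infty$-category. Lie groups and manifolds may have any number of components. Cofiltered systems are indexed by directed posets, with transition maps $p_{ji}\colon X_j\to X_i$ for $j\ge i$ and projections $p_i\colon\lim X_j\to X_i$.

\subsection{Sheaves and \texorpdfstring{$k$}{k}-sheaves}

Let $Y$ be a locally compact Hausdorff space. There is an adjunction $\psi\dashv\phi$ between $C$-valued presheaves on the open subsets and on the compact subsets of $Y$, given by
\[
\psi P(K)=\colim_{U\supset K}P(U),\qquad \phi Q(U)=\lim_{K\subset U}Q(K).
\]
A presheaf $Q$ on compact subsets is a \emph{$k$-sheaf} if $Q(\emptyset)\simeq *$, if $Q(K\cup L)\simeq Q(K)\times_{Q(K\cap L)}Q(L)$, and if $Q(K)$ is the colimit of the values of $Q$ on the compact neighbourhoods of $K$. By \cite[Theorem 7.3.4.9]{HTT}, the adjunction restricts to an equivalence between sheaves and $k$-sheaves. A map of presheaves is a \emph{local equivalence} if sheafification inverts it.

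\begin{lem}[{cf.\ \cite[Lemma 4.4]{AMN}}]\label{lem:psi}
Let $u\colon P\to P'$ be a map of presheaves on $Y$.
\begin{enumerate}[(i)]
\item $\psi P$ turns cofiltered intersections of compact sets into colimits.
\item If $\psi u$ is an equivalence, then $u$ is a local equivalence.
\item If $\psi P$ is a $k$-sheaf, then $\psi P\to\psi(P^\sh)$ is an equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
An open neighbourhood of a cofiltered intersection of compact sets contains one of them, which gives (i). For a sheaf $F$ we have $\Map(P,F)\simeq\Map(P,\phi\psi F)\simeq\Map(\psi P,\psi F)$, which gives (ii). In (iii), the target of the unit $P\to\phi\psi P$ is a sheaf, and $\psi$ inverts this unit by the triangle identity. By (ii), the unit is the sheafification map.
\end{proof}

\subsection{Dualizable categories and categories of sheaves}\label{ssec:facts}

The facts in this subsection are needed only in Section \ref{sec:K}. Let $\Catdual$ be the category of dualizable presentable stable categories and strongly continuous functors, that is, functors with a colimit-preserving right adjoint. From \cite{Efi,KNP} we use the following.
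\begin{enumerate}
\item[(D1)] Dualizable categories are closed under retracts and tensor products in $\prl$, and tensoring with one preserves limits of presentable stable categories. The category $\Catdual$ has colimits, and they are computed in $\prl$.
\item[(D2)] A presentable stable category is dualizable if and only if products distribute over filtered colimits in it (axiom AB6). Hence it is dualizable if it has a jointly conservative family of functors to dualizable categories which preserve limits and colimits.
\end{enumerate}
For $D$ dualizable and $Y$ locally compact Hausdorff, $\Shv(Y,D)$ is dualizable. For maps $f$ between such spaces we have the following; see \cite{Vol,KNP}.
\begin{enumerate}
\item[(S1)] If $f$ is proper, then $f_*$ preserves colimits and commutes with base change.
\item[(S2)] If $f$ is an open embedding, or a fibre bundle whose fibres are manifolds, then $f^*$ has a left adjoint which commutes with base change.
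\item[(S3)] For an open embedding $j$ with closed complement $i$, the functors $j_!$ and $i_*$ are fully faithful, and $j_!j^*\to\mathrm{id}\to i_*i^*$ is a fibre sequence.
\item[(S4)] $\Shv(Y\times S,D)\simeq\Shv(Y,D)\otimes\Shv(S,\Sp)$.
\item[(S5)] If $Y=\lim Y_i$ is a cofiltered limit along proper maps, then $\Shv(Y,D)\simeq\colim\Shv(Y_i,D)$ in $\prl$.
\end{enumerate}
For compact spaces, (S5) is recorded in \cite[Proposition 9.2]{AMN}. In general, apply the compact case to the one-point compactifications and write the colimit as a limit along pushforwards. By (S1) one may then restrict to the sheaves with zero stalk at infinity.

\section{Generalities on proper \texorpdfstring{$G$}{G}-spaces}

An action of $G$ on a locally compact Hausdorff space $X$ is \emph{proper} if $\{g:gK\cap L\neq\emptyset\}$ is compact for all compact $K,L\subset X$. In that case $X/G$ is locally compact Hausdorff, the stabilizers $G_x$ are compact, and each orbit $Gx$ is closed and homeomorphic to $G/G_x$ \cite[III.4]{Bou}. The space $X$ is cocompact exactly when $X=GK$ for some compact $K$. Let $\PGc\subset\PG$ be the full subcategory of cocompact spaces. A \emph{cocompact subset} of $X$ is the preimage of a compact subset of $X/G$. We identify invariant subsets of $X$ with subsets of $X/G$.

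\subsection{Cofiltered limits}

\begin{lem}\label{lem:lim}
\leavevmode
\begin{enumerate}[(i)]
\item A map in $\PG$ with cocompact source is proper.
\item If $(X_i)$ is a cofiltered system in $\PG$ with proper transition maps, then $X=\lim X_i$ lies in $\PG$, each $p_i$ is proper, and $p_i(X)=\bigcap_{j\ge i}p_{ji}(X_j)$.
\item If the $X_i$ are cocompact, then so is $X$, and $X/G\cong\lim X_i/G$. Any invariant open neighbourhood of $p_i(X)$ contains some $p_{ji}(X_j)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $f$ has source $GK$, with $K$ and $L$ compact, then $f^{-1}(L)$ is closed in the compact set $\{g:gf(K)\cap L\ne\emptyset\}\cdot K$.

(ii) For compact $L\subset X_i$, the space $p_i^{-1}(L)=\lim_jp_{ji}^{-1}(L)$ is compact, and it is non-empty if all its terms are. The action on $X$ is proper because $X$ maps to $X_i$.

(iii) Cocompactness follows from (ii), and the last claim follows from (ii) and compactness of $X_i/G$. It remains to see that the map $X/G\to\lim X_i/G$ of compact Hausdorff spaces is bijective. A compatible system of orbits has non-empty limit by (ii). If $p_ix$ and $p_iy$ lie in the same orbit for all $i$, then the non-empty compact sets $\{g:gp_ix=p_iy\}$ decrease with $i$. They therefore have a common element $g$, and $gx=y$.
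\end{proof}

\subsection{Large subgroups}

\begin{defn}\label{def:large}
A compact subgroup $H\le G$ is \emph{large} if there are an open subgroup $G'\supset H$ and a closed normal subgroup $N$ of $G'$ such that $N\subset H$ and $G'/N$ is a Lie group. We then call $G/H$ a \emph{large orbit}.
\end{defn}

The term is Antonyan's. The condition is equivalent to $G/H$ being a manifold (see \cite{Ant,MZ}), but we only use the definition above.

\begin{lem}\label{lem:large}
Every compact subgroup lies in a large one. If $K$ is large and $\rho\colon K\to O(n)$ is a continuous homomorphism, then every closed subgroup of $K$ containing $\ker\rho$ is large in $G$.
\end{lem}
\begin{proof}
Let $K$ be compact and let $G^0$ be the identity component of $G$. By van Dantzig's theorem $G/G^0$ has a compact open subgroup. Intersect its finitely many $K$-conjugates, multiply by the image of $K$, and take the preimage in $G$. This gives an open subgroup $G''\supset K$ with $G''/G^0$ compact. By the Gleason--Yamabe theorem \cite[\S4.6]{MZ}, every identity neighbourhood of $G''$ contains a compact normal subgroup $N'$ with $G''/N'$ a Lie group. The subgroup $KN'$ is large.

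Now let $K$ be large, with $G'$ and $N$ as in the definition. Carry out the construction above inside $G'$. As $O(n)$ has no small subgroups, we can arrange that $N'\cap K\subset\ker\rho$. Then $N\cap N'\subset\ker\rho$. The locally compact group $G''/(N\cap N')$ is a Lie group, since it injects continuously into $G''/N\times G''/N'$.
\end{proof}

A large orbit $Z=G/H$ is a disjoint union of translates of $G'/H=(G'/N)/(H/N)$. Since $H$ is compact, $Z$ carries a $G$-invariant Riemannian metric. Fix one and let $d$ be its distance function, with $d=\infty$ between different components. By homogeneity, closed balls are compact and there is an $r>0$ with the following properties:
\begin{itemize}
\item two points at distance $<r$ are joined by a unique shortest geodesic, which depends continuously on them;
\item closed balls of radius $<r$ are geodesically convex;
\item for each $z$, the function $d(-,z)^2$ is strictly convex along geodesics in $B(z,r)$.
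\end{itemize}

\subsection{Approximation of maps to orbits}

The next lemma is close to the equivariant extension property of large orbits proved in \cite{Ant}. We give a direct proof in the form we need.

\begin{lem}\label{lem:approx}
Let $X=\lim X_i$ be a cofiltered limit in $\PGc$, let $f\colon X\to Z$ be a $G$-map to a large orbit, and let $\epsilon>0$. There are an index $j$ and a $G$-map $f_j\colon X_j\to Z$ with $d(f_jp_j,f)<\epsilon$ everywhere.
\end{lem}
\begin{proof}
Choose $\delta>0$ with $6\delta<\min(r,\epsilon)$. We may assume that there is a least index $0$. Pick a compactly supported continuous function $c\ge0$ on $X_0$ which vanishes identically on no orbit. The preimages $L_i\subset X_i$ and $L\subset X$ of $\supp c$ are compact, and $L=\lim L_i$. Hence there are an index $i$, a finite open cover $(V_a)$ of $L_i$ and points $z_a\in Z$ such that
\begin{equation}\label{eq:close}
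d(f(x),z_a)<\delta\quad\text{whenever }p_ix\in V_a.
\end{equation}
Indeed, cover $L$ by finitely many small basic open sets coming from one $L_i$, and add the set $L_i\setminus p_i(L)$. Using a partition of unity, write $c\circ p_{i0}=\sum_ac_a$ with continuous $c_a\ge0$ and $\supp c_a\subset V_a$. For $y\in X_i$ and $z\in Z$, put
\[
S_y=\bigcup_a\{gz_a:g^{-1}y\in\supp c_a\},\qquad
Q_y(z)=\sum_a\int_Gc_a(g^{-1}y)\,d(z,gz_a)^2\,dg,
\]
where $dg$ is a left Haar measure. Thus $Q_y(z)$ is the integral of $d(z,-)^2$ against a finite non-zero measure supported in $S_y$. We have $S_{hy}=hS_y$ and $Q_{hy}(hz)=Q_y(z)$ for $h\in G$. By properness $S_y$ is compact, and each neighbourhood of $S_y$ contains $S_{y'}$ for all $y'$ near $y$. So
\[
W=\{y\in X_i:\diam S_y<2\delta\}
\]
is open and invariant. Applying \eqref{eq:close} to $g^{-1}x$ gives $S_{p_ix}\subset B(f(x),\delta)$. In particular $p_i(X)\subset W$.

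Let $y\in W$ and $s\in S_y$. A point outside the closed ball $\overline B(s,4\delta)$ has distance $>2\delta$ from all of $S_y$, so $Q_y$ is larger there than at $s$. This ball is compact and convex, and $Q_y$ is strictly convex on it because $6\delta<r$. Therefore $Q_y$ has a unique minimizer $b(y)\in Z$, and $d(b(y),s)\le4\delta$.

Uniqueness makes $b\colon W\to Z$ equivariant. Locally in $y$, the minimizers stay in a fixed compact ball on which $Q_y(z)$ is jointly continuous, so uniqueness also makes $b$ continuous. Moreover $d(b(p_ix),f(x))<5\delta$. By Lemma \ref{lem:lim}(iii) some $p_{ji}(X_j)$ lies in $W$, and we take $f_j=b\,p_{ji}$.
\end{proof}

For $X,X'\in\PG$, let $\Map_G(X,X')$ be the Kan complex whose $n$-simplices are the $G$-maps $X\times\Delta^n\to X'$.

\begin{prop}\label{prop:map}
If $X=\lim X_i$ is a cofiltered limit in $\PGc$ and $Z$ is a large orbit, then $\colim_i\Map_G(X_i,Z)\to\Map_G(X,Z)$ is a weak equivalence.
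\end{prop}
\begin{proof}
We use $p_i$ and $p_{ji}$ also for their products with identity maps. Let $u\colon X_i\times\partial\Delta^n\to Z$ be a $G$-map, and let $f\colon X\times\Delta^n\to Z$ be a $G$-map extending $up_i$. It suffices to find $j\ge i$ and a $G$-map $v\colon X_j\times\Delta^n\to Z$ which extends $up_{ji}$ and satisfies $d(vp_j,f)<r$. Shortest geodesics then give a $G$-homotopy from $vp_j$ to $f$ relative to $X\times\partial\Delta^n$.

Lemma \ref{lem:approx} provides $w\colon X_j\times\Delta^n\to Z$ with $d(wp_j,f)<r/2$, which settles the case $n=0$. By Lemma \ref{lem:lim}(iii), after increasing $j$ we have $d(w,up_{ji})<r/2$ on $X_j\times\partial\Delta^n$. Let $\sigma$ retract a collar of $\partial\Delta^n$ onto $\partial\Delta^n$. Since $X_j/G$ is compact, there is a smaller collar $T$ such that
\[
d\bigl(w(y,t),u(p_{ji}y,\sigma t)\bigr)<r/2\qquad\text{for all }y\in X_j,\ t\in T.
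\]
Choose a continuous $\lambda\colon\Delta^n\to[0,1]$ which equals $1$ on $\partial\Delta^n$ and is supported in the interior of $T$. For $t\in T$, let $v(y,t)$ be the point at fraction $\lambda(t)$ of the shortest geodesic from $w(y,t)$ to $u(p_{ji}y,\sigma t)$. Elsewhere let $v=w$. Then $v$ extends $up_{ji}$ and $d(v,w)<r/2$, as required.
\end{proof}

\subsection{Generation by orbits}

Part (i) below is a weak form of the approximate slice theorem \cite{Abe,Ant}.

\begin{lem}\label{lem:slice}
Let $X\in\PG$.
\begin{enumerate}[(i)]
\item Every orbit in $X$ has a cocompact neighbourhood which admits a $G$-map to a large orbit.
\item For $K\le G$ compact, the functor $G\times_K-$ from compact Hausdorff $K$-spaces to $\PGc$ preserves cofiltered limits.
\item If $X$ is cocompact and maps to $G/K$, with $K$ compact, then $X$ is a cofiltered limit of spaces $G\times_KS$, where each $S$ is a compact invariant subset of a finite-dimensional orthogonal representation of $K$.
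\end{enumerate}
\end{lem}
\begin{proof}
(i) An orbit is the limit of its cocompact neighbourhoods, and it maps to a large orbit by Lemma \ref{lem:large}. Apply Lemma \ref{lem:approx}.

(ii) The comparison map is bijective over each point of $G/K$. A bijective map in $\PGc$ is proper, and hence is a homeomorphism.

(iii) For the same reason $X\cong G\times_KS'$, where $S'$ is the compact fibre over $eK$. By the Peter--Weyl theorem, the finite-dimensional invariant subspaces $V\subset C(S',\R)$ have dense union. So the evaluation maps $S'\to V^*$ separate points, and $S'$ is the cofiltered limit of their images. Now use (ii).
\end{proof}

\begin{prop}\label{prop:gen}
Let $\mathcal S$ be a class of objects of $\PGc$ which contains $\emptyset$ and the large orbits. Suppose that
\begin{enumerate}[(a)]
\item $\mathcal S$ is closed under $G$-homotopy equivalence and under cofiltered limits;
\item if $X=A\cup B$ with $A,B$ closed and invariant and $A,B,A\cap B\in\mathcal S$, then $X\in\mathcal S$.
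\end{enumerate}
Then $\mathcal S$ contains every object of $\PGc$.
\end{prop}
\begin{proof}
Let $K$ be large and let $V$ be a finite-dimensional orthogonal representation of $K$ with kernel $N$. Let $\mathcal S'$ be the class of compact Hausdorff $K/N$-spaces $S$ with $G\times_KS\in\mathcal S$. It has the analogous closure properties, and it contains all orbits $O$ of the compact Lie group $K/N$ by Lemma \ref{lem:large}. It therefore contains $O\times D^n$, and by induction using hemispheres it contains $O\times S^n$.

Suppose a cell $O\times D^n$ is attached to a member of $\mathcal S'$. The result is the union of the mapping cylinder of the attaching map and a smaller copy of $O\times D^n$, and these meet in $O\times S^{n-1}$. Hence $\mathcal S'$ contains all finite $K/N$-CW complexes. By Illman's theorem \cite[Corollary 7.2]{Ill}, these include all compact smooth $K/N$-manifolds with boundary.

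A compact invariant set $S\subset V$ is the zero set of a proper smooth function $h\colon V\to[0,\infty)$, which we make invariant by averaging. By Sard's theorem there are regular values $t_n\downarrow0$. Then $S$ is the intersection of the compact manifolds $h^{-1}[0,t_n]$, so $S\in\mathcal S'$. By Lemma \ref{lem:slice}(iii), $\mathcal S$ contains every cocompact space which maps to a large orbit.

By Lemma \ref{lem:slice}(i), any $X\in\PGc$ is a finite union $A_1\cup\dots\cup A_m$ of cocompact subsets which map to large orbits. The set $A_1\cap(A_2\cup\dots\cup A_m)$ also maps to a large orbit. So $X\in\mathcal S$ by (b) and induction on $m$.
\end{proof}

\section{Descent conditions}

For $F\colon\PG^\op\to C$ and $X\in\PG$, let $F_X$ be the presheaf on $X/G$ obtained by evaluating $F$ on the invariant open subsets of $X$.

\begin{defn}
The functor $F$ satisfies
\begin{enumerate}
\item \emph{open descent} if every $F_X$ is a sheaf;
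\item \emph{cofiltered cocompact codescent} if $\colim F(X_i)\simeq F(\lim X_i)$ for all cofiltered systems in $\PGc$;
\item \emph{closed descent} if $F(\emptyset)\simeq*$ and $F(X)\simeq F(A)\times_{F(A\cap B)}F(B)$ whenever $X$ is the union of closed invariant subsets $A$ and $B$.
\end{enumerate}
A \emph{theory} is a functor satisfying (1) and (2). Theories form the full subcategory $\Fun^{o,cc}(\PG^\op,C)$.
\end{defn}

The next lemma adapts \cite[Lemma 4.2 and Corollary 4.6]{AMN}.

\begin{lem}\label{lem:desc}
Let $F\colon\PG^\op\to C$ and $X\in\PG$, and let $K$ denote a cocompact subset of $X$.
\begin{enumerate}[(i)]
\item If $F$ satisfies open descent, then $F(X)\simeq\lim_KF(K)$.
\item If $F$ satisfies cofiltered cocompact codescent, then $\psi F_X(K)\simeq F(K)$.
\item Every theory satisfies closed descent.
\item If $T\colon(\PGc)^\op\to C$ satisfies closed descent and cofiltered cocompact codescent, then its right Kan extension $\widehat T$ to $\PG^\op$ is a theory, and $\widehat T(X)\simeq\lim_KT(K)$.
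\end{enumerate}
\end{lem}
\begin{proof}
(i) The invariant open sets with cocompact closure form a directed cover of $X$. Each lies in a cocompact subset and each cocompact subset lies in one of them, so the two limits agree.

(ii) In the same way, the invariant open neighbourhoods of $K$ are interleaved with its cocompact neighbourhoods. The latter have limit $K$.

(iii) By (ii), $K\mapsto F(K)$ is a $k$-sheaf, which is the claim for cocompact spaces. In general, intersect $X=A\cup B$ with each $K$ and pass to the limit using (i).

(iv) A map to $X$ from a cocompact space factors through a smallest cocompact subset, its image. The formula for $\widehat T$ follows by cofinality. Thus $\widehat T_X$ is obtained by applying $\phi$ to the $k$-sheaf $K\mapsto T(K)$, so it is a sheaf. Finally, $\widehat T$ agrees with $T$ on $\PGc$.
\end{proof}

\subsection{Homotopy invariance}

The following lemma takes the place of Hoyois's argument \cite[Proposition 4.7]{AMN}, which needs a compactly assembled target.

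\begin{lem}\label{lem:interval}
Let $T$ be a $C$-valued presheaf on compact Hausdorff spaces which turns finite coproducts into products and limits of towers into colimits. Then the endpoint restrictions $i_0^*,i_1^*\colon T([0,1])\to T(*)$ are homotopic.
\end{lem}
\begin{proof}
Let $L_n$ be the graph with vertices $0,1,\dots,3^n$ and edges $\{k,k+1\}$. Let $A^0_n$ and $A^1_n$ be its sets of even and odd vertices, and $B_n$ its set of edges. Each edge has one endpoint of each parity. This defines a span of finite sets
\[
A_n^0\longleftarrow B_n\longrightarrow A_n^1
\]
whose homotopy pushout is the contractible space $|L_n|$. Define $\pi\colon L_{n+1}\to L_n$ on vertices by
\[
\pi(3m)=m,\qquad\pi(3m+1)=m+1,\qquad\pi(3m+2)=m.
\]
This map preserves parity and sends edges to edges: it runs through each edge of $L_n$ forwards, backwards and forwards again. So the spans form a tower, whose limit is a span of profinite sets $A^0\leftarrow B\to A^1$. Put $W=T(A^0)\times_{T(B)}T(A^1)$. Since filtered colimits in $C$ commute with pullbacks,
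\[
W\simeq\colim_n\ T(*)^{A^0_n}\times_{T(*)^{B_n}}T(*)^{A^1_n}\simeq\colim_n\ T(*)^{|L_n|}.
\]
Hence the canonical map $\gamma\colon T(*)\to W$ is an equivalence.

For every vertex $v$ we have $|\pi(v)-v/3|<1$. The locally constant functions $(v_k)_k\mapsto v_n/3^n$ on $A^0\sqcup A^1$ therefore converge uniformly to a continuous function $\lambda$ with values in $[0,1]$. The endpoints of an edge of $L_n$ differ by $1$, so the two composites $B\to[0,1]$ are equal. Thus $\lambda$ induces a map $\theta\colon T([0,1])\to W$.

The points $a_0=(0)_n\in A^0$ and $a_1=(3^n)_n\in A^1$ satisfy $\lambda(a_0)=0$ and $\lambda(a_1)=1$. Restriction to them gives maps $e_0,e_1\colon W\to T(*)$ with $e_k\theta\simeq i_k^*$ and $e_k\gamma\simeq\mathrm{id}$. As $\gamma$ is invertible, we get $e_0\simeq e_1$, and so $i_0^*\simeq i_1^*$.
\end{proof}

\begin{thm}\label{thm:htpy}
Every theory $F\colon\PG^\op\to C$ inverts $G$-homotopy equivalences.
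\end{thm}
\begin{proof}
For cocompact $X$, Lemma \ref{lem:interval} applies to $T=F(X\times-)$. So $F$ sends $G$-homotopic maps in $\PGc$ to homotopic maps. In particular $F(X)\to F(X\times[0,1])$ is an equivalence for $X\in\PGc$. Both sides satisfy open descent in $X$, so by Lemma \ref{lem:desc}(i) the map is an equivalence for all $X\in\PG$.
\end{proof}

\section{Definition and properties of Bredon sheaf cohomology}

Let $\HG$ be the coherent nerve of $\PG$ with the mapping complexes $\Map_G$. Let $\Orb\subset\HG$ be the full subcategory of large orbits. Since $\PG$ has cylinders $X\times[0,1]$, the functor $\PG\to\HG$ is the localization at the $G$-homotopy equivalences \cite[Proposition 1.3.4.7]{HA}. We therefore regard $\Fun(\HG^\op,C)$ as the full subcategory of homotopy invariant functors in $\Fun(\PG^\op,C)$. By Theorem \ref{thm:htpy}, every theory can be restricted to $\Orb$.

We write $P\mapsto P^\sh$ for sheafification with respect to invariant open covers. The inclusion of the invariant open subsets of $X$ into $\PG$ is a continuous and cocontinuous functor of sites, so $(P^\sh)_X\simeq(P_X)^\sh$. As in \cite[\S5]{AMN}, the size of $\PG$ causes no difficulty: one sheafifies on the spaces of cardinality at most $\kappa$, and by this formula the results are compatible as $\kappa$ grows.

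\begin{defn}
For $E\colon\Orb^\op\to C$, let $P_E$ be the left Kan extension of $E$ to $\HG^\op$, so that
\[
P_E(X)=\int^{Z\in\Orb}\Map_G(X,Z)\otimes E(Z).
\]
\emph{Bredon sheaf cohomology} with coefficients in $E$ is the functor $\bre(-,E)=P_E^\sh$ on $\PG^\op$.
\end{defn}

If $G$ is finite, the complexes $\Map_G(X,Z)$ are discrete and we recover the definition in \cite{AMN}.

The next result isolates the sheaf-theoretic part of \cite[Theorem 6.11]{AMN}. We prove it with $k$-sheaves, to make clear that left exactness of filtered colimits is all that is needed.

\begin{prop}\label{prop:sheafify}
If $P\colon\PG^\op\to C$ satisfies cofiltered cocompact codescent, then so does $F=P^\sh$.
\end{prop}
\begin{proof}
Let $X=\lim X_i$ in $\PGc$. Put $Y_i=X_i/G$ and $Y=X/G$, so that $Y=\lim Y_i$ by Lemma \ref{lem:lim}. Let $p_i^\dagger$ denote pullback of presheaves along $Y\to Y_i$. For $T\in\{P,F\}$, define a presheaf on $Y$ by $T_\infty=\colim_ip_i^\dagger T_{X_i}$. It maps naturally to $T_X$, and for compact $K\subset Y$ we have
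\begin{equation}\label{eq:infty}
\psi T_\infty(K)\simeq\colim_i\psi T_{X_i}(p_iK).
\end{equation}

We first show that $F_X$ is the sheafification of $F_\infty$. By Lemma \ref{lem:desc}(ii), the map $\psi P_\infty(K)\to\psi P_X(K)$ is the map $\colim_iP(p_iK)\to P(K)$. It is an equivalence because $K=\lim p_iK$. So $P_\infty\to P_X$ is a local equivalence by Lemma \ref{lem:psi}(ii). The maps $P_X\to F_X$ and $P_\infty\to F_\infty$ are local equivalences too, the latter because colimits and the functors $p_i^\dagger$ preserve local equivalences. Hence $F_\infty\to F_X$ is a local equivalence.

Next write $Q_i=\psi F_{X_i}$, which is a $k$-sheaf on $Y_i$. Let $A_i\subset Y_i$ be closed sets with $p_{ji}A_j\subset A_i$, and let $A=\lim A_i$. Then
\begin{equation}\label{eq:system}
\colim_iQ_i(A_i)\simeq\colim_i\ \colim_{j\ge i}\ Q_i(p_{ji}A_j)\simeq\colim_iQ_i(p_iA)\simeq\psi F_\infty(A).
\end{equation}
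The first equivalence holds because the diagonal is cofinal in $\{(i,j):i\le j\}$. The second follows from Lemma \ref{lem:psi}(i) and the equality $p_iA=\bigcap_jp_{ji}A_j$.

Let $K,L\subset Y$ be compact. The system $p_iK\cap p_iL$ has limit $K\cap L$. By \eqref{eq:infty} and \eqref{eq:system}, the square which $\psi F_\infty$ assigns to $K$ and $L$ is the filtered colimit of the pullback squares which the $Q_i$ assign to $p_iK$ and $p_iL$. It is therefore a pullback. Likewise $\psi F_\infty(\emptyset)\simeq*$. With Lemma \ref{lem:psi}(i), this shows that $\psi F_\infty$ is a $k$-sheaf.

Lemma \ref{lem:psi}(iii) now gives $\psi F_\infty(Y)\simeq\psi F_X(Y)=F(X)$. Taking $A_i=Y_i$ in \eqref{eq:system}, we conclude that $\colim_iF(X_i)\to F(X)$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:exist}
For every $E\colon\Orb^\op\to C$, the functor $\bre(-,E)$ is a theory, and the natural map $E\to\bre(-,E)|_{\Orb}$ is an equivalence.
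\end{thm}
\begin{proof}
By Proposition \ref{prop:map}, the assignment $X\mapsto\Map_G(X,-)\in\Fun(\Orb,\An)$ turns cofiltered limits in $\PGc$ into colimits. The coend preserves colimits in this variable, so $P_E$ satisfies cofiltered cocompact codescent. By Proposition \ref{prop:sheafify}, $P_E^\sh$ is a theory. In particular it is homotopy invariant, and $P_E\to P_E^\sh$ is a map of functors on $\HG^\op$.

The map $E\to P_E|_{\Orb}$ is an equivalence because $\Orb\subset\HG$ is full. For an orbit $Z$ the space $Z/G$ is a point, so $P_E(Z)\to P_E^\sh(Z)$ is an equivalence as well.
\end{proof}

\section{Uniqueness of Bredon sheaf cohomology}

\begin{thm}\label{thm:main}
The restriction functor $\Fun^{o,cc}(\PG^\op,C)\to\Fun(\Orb^\op,C)$ is an equivalence, with inverse $E\mapsto\bre(-,E)$.
\end{thm}
\begin{proof}
A theory $F$ is a homotopy invariant sheaf, so
\[
\Map(\bre(-,E),F)\simeq\Map(P_E,F)\simeq\Map(E,F|_{\Orb}).
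\]
By Theorem \ref{thm:exist}, Bredon sheaf cohomology is thus left adjoint to restriction, and the unit is invertible. It remains to show that restriction is conservative.

Let $\eta$ be a map of theories which is invertible on $\Orb$. Let $\mathcal S$ be the class of cocompact spaces on which $\eta$ is invertible. By Theorem \ref{thm:htpy} and Lemma \ref{lem:desc}(iii), it satisfies the hypotheses of Proposition \ref{prop:gen}. Hence $\eta$ is invertible on $\PGc$, and by Lemma \ref{lem:desc}(i) it is invertible on $\PG$.
\end{proof}

\subsection{Compactly supported Bredon cohomology}

In this subsection $C$ is any presentable stable category. Following \cite{AMN}, put
\[
\brec(X,E)=\Gamma_c\bigl(X/G,\ \bre(-,E)_X\bigr).
\]
Let $\PGp\subset\PG$ be the subcategory with all objects and only the proper maps. It contains $\PGc$ as a full subcategory. A \emph{compactly supported theory} is a functor $T\colon(\PGp)^\op\to C$ which satisfies closed descent and turns all cofiltered limits into colimits. By Lemma \ref{lem:desc}(iv), the restriction of $T$ to $\PGc$ extends to a theory $\widehat T$. In particular $T$ has a restriction to $\Orb$.

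\begin{thm}\label{thm:csupp}
Restriction to $\Orb$ is an equivalence from the category of compactly supported theories to $\Fun(\Orb^\op,C)$. Its inverse is $E\mapsto\brec(-,E)$.
\end{thm}
\begin{proof}
Let $\mathcal A(X)$ be the set of closed invariant subsets of $X$ whose complement has cocompact closure. It is cofiltered under inclusion and has empty intersection. For any functor $T$ on $(\PGp)^\op$, put
\[
T(X,A)=\fib(T(X)\to T(A)),\qquad T_c(X)=\colim_{A\in\mathcal A(X)}T(X,A).
\]
If $f\colon X'\to X$ is proper, the sets $f^{-1}A$ with $A\in\mathcal A(X)$ lie in $\mathcal A(X')$, and every member of $\mathcal A(X')$ contains one of them. In particular the pairs $(X,A)$ form a cartesian fibration over $\PGp$. So $T_c$ is a functor, namely a left Kan extension along the opposite of this fibration. If $T$ satisfies closed descent, then
\begin{equation}\label{eq:exc}
T(X,A)\simeq T(K,K\cap A)\qquad\text{for every cocompact }K\supset X\setminus A.
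\end{equation}
The members of $\mathcal A(X)$ are interleaved with the complements of cocompact subsets. Hence $F_c(X)\simeq\Gamma_c(X/G,F_X)$ for every theory $F$. By Theorem \ref{thm:main}, it suffices to show that $F\mapsto F_c$ and $T\mapsto\widehat T$ are inverse equivalences between theories and compactly supported theories.

Let $F$ be a theory and fix $X\in\PG$. On the category of proper maps $f\colon X'\to X$, the functor $F_c$ is the filtered colimit over $A\in\mathcal A(X)$ of the functors
\[
X'\longmapsto F(X',f^{-1}A)\simeq F\bigl(f^{-1}K,f^{-1}(K\cap A)\bigr),\qquad K=\overline{X\setminus A}.
\]
The spaces on the right are cocompact. So each of these functors satisfies closed descent and turns cofiltered limits into colimits, and $F_c$ is a compactly supported theory. It agrees with $F$ on $\PGc$, whence $\widehat{F_c}\simeq F$ by Lemma \ref{lem:desc}(i).

Conversely, let $T$ be a compactly supported theory. Maps with cocompact source are proper, so the restriction of $\widehat T$ to $\PGp$ is again right Kan extended from $\PGc$. This gives a natural map $T\to\widehat T$ on $\PGp$ which is invertible on $\PGc$. By \eqref{eq:exc} it induces an equivalence $T_c\simeq(\widehat T)_c$. The cofibre of $T_c(X)\to T(X)$ is $\colim_AT(A)\simeq T(\emptyset)=0$. Therefore $T\simeq(\widehat T)_c$, naturally in $T$.
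\end{proof}

\section{\texorpdfstring{$K$}{K}-theory of equivariant sheaves and functions}\label{sec:K}

\subsection{Localizing invariants of equivariant sheaves}

Fix a dualizable category $D$. For $X\in\PG$, let
\[
\Shv_G(X,D)=\lim_{[n]\in\Delta}\Shv(G^n\times X,D)
\]
be the limit of pullback functors over the nerve of the action groupoid. This category is presentable and stable. For discrete $G$ it is $\Shv(X,D)^{hG}$.

\begin{lem}\label{lem:shvG}
\leavevmode
\begin{enumerate}[(i)]
\item Pullback of equivariant sheaves along a proper $G$-map is strongly continuous.
\item Pullback along a $G$-map which is an open embedding, or a fibre bundle with manifold fibres, preserves limits and colimits.
\item Property \textup{(S3)} holds for $\Shv_G(-,D)$ and invariant open subsets.
\item $\Shv_G(-,D)$ turns cofiltered limits in $\PGp$ into colimits in $\prl$.
\end{enumerate}
\end{lem}
\begin{proof}
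A $G$-map induces a map of nerves whose naturality squares are cartesian. By base change, the adjoints in (S1) and (S2) therefore pass to the limit over $\Delta$ and are computed degreewise \cite[Corollary 4.7.4.18]{HA}. Colimits are also computed degreewise, and (i)--(iii) follow. By (S1) and \cite[Proposition 4.7.4.19]{HA}, the limit over $\Delta$ commutes with colimits in $\prl$ along proper pullbacks. So (iv) follows from (S5).
\end{proof}

\begin{prop}\label{prop:dual}
If $\Shv_G(Z,D)$ is dualizable for all $Z\in\Orb$, then $\Shv_G(X,D)$ is dualizable for all $X\in\PG$.
\end{prop}
\begin{proof}
First let $X=G\times_KS$, where $K$ is large and $S$ is a compact invariant subset of a finite-dimensional orthogonal representation of $K$ with kernel $N$. The subgroup $N$ is large by Lemma \ref{lem:large}. Consider the $G$-map
\[
q\colon G/N\times S\to X,\qquad(gN,s)\mapsto[g,s],
\]
where $G$ acts only on the first factor of the source. It is the quotient by a free action of the compact Lie group $K/N$, hence a fibre bundle by Gleason's theorem \cite{Gle}. Thus $q^*$ preserves limits and colimits. It is conservative because $q$ has local sections. By (S4) and (D1), its target is $\Shv_G(G/N,D)\otimes\Shv(S,\Sp)$, which is dualizable. So $\Shv_G(X,D)$ is dualizable by (D2).

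By Lemma \ref{lem:slice}(iii), Lemma \ref{lem:shvG} and (D1), the conclusion now holds for every cocompact space which maps to a large orbit. It holds for the invariant open subsets of such a space, since their categories are retracts via $j_!$ and $j^*$. By Lemma \ref{lem:slice}(i), every $X\in\PG$ is covered by such open sets. The restriction functors to them are jointly conservative, so (D2) applies again.
\end{proof}

\begin{ex}\label{ex:lie}
Let $G$ be a Lie group and $H$ a compact subgroup. The nerve of the translation action on $G$ is the \v Cech nerve of $G\to*$, which splits, so $\Shv_G(G,D)\simeq D$. Applying (D2) to pullback along the bundle $G\to G/H$ shows that $\Shv_G(G/H,D)$ is dualizable. The same pullback shows that every equivariant sheaf on $G/H$ is locally constant. The realization of $G^\bullet\times G/H$ is $BH$, so $\Shv_G(G/H,D)\simeq\Fun(BH,D)$.
\end{ex}

\begin{ex}
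Let $G$ be a $p$-adic Lie group and $D$ the derived category of a commutative ring $R$. For $H$ compact open, the action groupoid of $G/H$ is equivalent to $H$, so $\Shv_G(G/H,D)\simeq\Shv_H(*,D)$. By Heyer and Mann \cite[\S5]{HM}, this is the derived category of smooth $R$-linear representations of $H$, and it is compactly generated. So Proposition \ref{prop:dual} applies here too.
\end{ex}

A \emph{finitary localizing invariant} is a functor from $\Catdual$ to a stable category which preserves filtered colimits and the zero object, and which sends Verdier sequences to fibre sequences. Continuous $K$-theory is an example \cite{Efi}.

\begin{thm}\label{thm:Kalg}
Suppose that $\Shv_G(Z,D)$ is dualizable for all $Z\in\Orb$. Let $\Lambda$ be a finitary localizing invariant with values in a presentable stable category. Then
\[
\Lambda(\Shv_G(X,D))\simeq\brec\bigl(X,\ \Lambda(\Shv_G(-,D))|_{\Orb}\bigr),
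\]
naturally in $X\in\PGp$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:dual} and Lemma \ref{lem:shvG}, the functor $T=\Lambda(\Shv_G(-,D))$ is defined on $(\PGp)^\op$ and turns cofiltered limits into colimits. Let $X=A\cup B$ with $A,B$ closed and invariant. By Lemma \ref{lem:shvG}(iii), the functors
\[
\Shv_G(X,D)\to\Shv_G(A,D),\qquad\Shv_G(B,D)\to\Shv_G(A\cap B,D)
\]
are Verdier quotients. Restriction to $B$ identifies their kernels, both being $\Shv_G(X\setminus A,D)$. Hence $T$ satisfies closed descent, and Theorem \ref{thm:csupp} applies.
\end{proof}

\subsection{Topological \texorpdfstring{$K$}{K}-theory of crossed products}

Write $G\ltimes-$ for the full crossed product.

\begin{thm}\label{thm:Ktop}
The functor $X\mapsto K^{\mathrm{top}}(G\ltimes C_0(X))$ is a compactly supported theory. Its restriction $K^{\mathrm{top}}_G$ to $\Orb$ has value $K^{\mathrm{top}}(C^*H)$ at $G/H$, and
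\[
K^{\mathrm{top}}(G\ltimes C_0(X))\simeq\brec(X,K^{\mathrm{top}}_G),
\]
naturally in $X\in\PGp$.
\end{thm}
\begin{proof}
Full crossed products preserve extensions, and $K^{\mathrm{top}}$ sends extensions to fibre sequences. Closed descent follows as in the previous proof, both kernels now being $G\ltimes C_0(X\setminus A)$.

If $X=\lim X_i$ in $\PGp$, then $C_0(X)=\colim C_0(X_i)$ by Gelfand duality, and the maps in this system are non-degenerate. A non-degenerate covariant representation of $C_0(X)$ is thus the same as a compatible family of such representations of the $C_0(X_i)$. So $G\ltimes C_0(X)=\colim G\ltimes C_0(X_i)$, and $K^{\mathrm{top}}$ preserves this filtered colimit. Now apply Theorem \ref{thm:csupp}. By the imprimitivity theorem \cite{Wil}, $G\ltimes C_0(G/H)$ is Morita equivalent to $C^*H$.
\end{proof}

\section{Necessity of the hypotheses}

\subsection{The target category}

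\begin{ex}\label{ex:target}
Theorem \ref{A} fails for general presentable targets, even when $G$ is trivial. Take as target the presentable $1$-category of commutative unital $C^*$-algebras, and let $F(X)=C_b(X)$. Limits in this category consist of bounded compatible families, so $F$ satisfies open descent. It turns cofiltered limits of compact spaces into colimits by Gelfand duality. However, $F$ is not homotopy invariant.

Nor is $F$ sheaf cohomology with coefficients in $F(*)=\mathbb C$. That sheaf is initial, and so has no proper subsheaf. The functions which are constant along all paths form a proper subsheaf of $F$.
\end{ex}

\subsection{Non-proper actions}

In this subsection $G$ is not compact, and we allow all locally compact Hausdorff $G$-spaces. Open descent still refers to invariant open covers.

\begin{prop}\label{prop:nonunique}
There is a non-zero $\Sp$-valued functor which satisfies open descent and vanishes on every compact $G$-space and on every $G$-space whose orbits are closed.
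\end{prop}
\begin{proof}
Choose an ultrafilter $\omega$ on $G$ which contains the complement of every compact set. Define covariant functors to sets by
\begin{align*}
\Phi(X)&=\{(x,y)\in X\times X:y\in\overline{Gx}\},\\
\Phi_1(X)&=\{(x,y)\in\Phi(X):y\in Gx\},\\
\Phi_2(X)&=\{(x,y)\in\Phi(X):\textstyle\lim_{g\to\omega}gy\text{ exists in }X\},
\end{align*}
and let $\Phi_{12}=\Phi_1\cap\Phi_2$. For each of these four functors $\Psi$, there is a function $\ell\colon\Psi(X)\to X$ such that $\Psi(U)=\ell^{-1}(U)$ for all invariant open $U\subset X$. Namely, take $\ell(x,y)=y$ for $\Phi$ and $\Phi_1$, and $\ell(x,y)=\lim_\omega gy$ for $\Phi_2$ and $\Phi_{12}$. This works because an invariant open set which meets the closure of an orbit contains that orbit.

The functor $X\mapsto\prod_{\Psi(X)}H\Z$ therefore restricts on each $X/G$ to a product of skyscraper sheaves, so it satisfies open descent. The same holds for the total fibre $F$ of the resulting square of functors. Explicitly,
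\[
F(X)\simeq\prod_{\Phi(X)\setminus(\Phi_1(X)\cup\Phi_2(X))}H\Z.
\]
If $X$ is compact then $\Phi_2(X)=\Phi(X)$, and if $X$ has closed orbits then $\Phi_1(X)=\Phi(X)$. In both cases $F(X)=0$.

It remains to show that $F\ne0$. The closed subsets of $G$ form a compact Hausdorff $G$-space under left translation, for the Fell topology. This topology is generated by the conditions of missing a given compact set and of meeting a given open set. Let $X$ be the complement of the fixed point $\emptyset$, and put $y=\{e\}$. Along $\omega$ the sets $gy$ converge to $\emptyset$, so they have no limit in $X$. It suffices to find an infinite closed set $x\subset G$ with $y\in\overline{Gx}$.

Let $\kappa$ be the least cardinality of a cover of $G$ by compact sets; it is infinite. Choose symmetric, relatively compact, open identity neighbourhoods $(V_\alpha)_{\alpha<\kappa}$ such that every compact set lies in one of them. By minimality of $\kappa$ we can recursively choose
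\[
a_\alpha\notin\bigcup_{\beta<\alpha}a_\beta(V_\alpha\cup V_\beta).
\]
Then $a_\alpha^{-1}a_\beta\notin V_\alpha$ whenever $\beta\neq\alpha$. The closure $x$ of $\{a_\alpha:\alpha<\kappa\}$ is infinite, and $a_\alpha^{-1}x\cap V_\alpha=\{e\}$ for all $\alpha$. So every neighbourhood of $y$ contains a translate of $x$.
\end{proof}

The functor just constructed satisfies both axioms of \cite{AMN}, and it vanishes on every $G/H$. So restriction to orbits is not conservative, whichever family of orbits one chooses.

Now consider the constant coefficient system $H\Z$ on any family of orbits containing $G/G$. The category of maps from $X$ to these orbits has a final object, so the left Kan extension is constant. The associated Bredon sheaf cohomology is therefore $X\mapsto\Gamma(X/G,H\Z)$.

\begin{prop}\label{prop:nonexist}
There is a cofiltered limit of compact Hausdorff $G$-spaces which the functor $X\mapsto\Gamma(X/G,H\Z)$ does not turn into a colimit.
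\end{prop}
\begin{proof}
Let $G$ act by left translation on $C(G,S^1)$, with the compact-open topology. We construct a cofiltered family of compact invariant subsets $X_i$ whose intersection is the circle of constant functions, such that any two non-empty invariant open subsets of $X_i$ meet. On $X_i/G$, the presheaf with value $H\Z$ on non-empty open sets and $0$ on $\emptyset$ is then a sheaf. So $H^1(X_i/G,\Z)=0$ for all $i$, whereas $H^1(S^1,\Z)=\Z$.

Suppose first that $G$ is $\sigma$-compact. Then it has a continuous left-invariant pseudometric with compact balls \cite[\S4.A]{CH}, which is necessarily unbounded. Put
\[
X_n=\{e^{if}\mid f\colon G\to\R\text{ is }\tfrac1n\text{-Lipschitz}\}.
\]
These sets are compact by the Arzel\`a--Ascoli theorem, and their intersection consists of the constants. Let $f_1,f_2$ be $\frac1n$-Lipschitz and let $K\subset G$ be compact. If $gK$ is far enough from $K$, the function equal to $f_1$ on $K$ and to $f_2(g^{-1}\,\cdot\,)$ on $gK$ is $\frac1n$-Lipschitz. By McShane's extension formula it extends to a $\frac1n$-Lipschitz function $f$ on $G$. On $K$, the function $e^{if}$ agrees with $e^{if_1}$, and its translate by $g^{-1}$ agrees with $e^{if_2}$. Hence any two non-empty invariant open subsets of $X_n$ meet.

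If $G$ is not $\sigma$-compact, take the spaces $(S^1)^{G/G'}$, where $G'$ runs through the open $\sigma$-compact subgroups. These subgroups form a directed family with union $G$, so the intersection again consists of the constants. For finite sets $A,B\subset G/G'$, the set $\{g:gA\cap B\neq\emptyset\}$ is $\sigma$-compact, and hence is not all of $G$. So of any two non-empty basic open sets, one meets a translate of the other.
\end{proof}

\end{document}
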